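\documentclass[12pt,preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exact Phase Transitions in the Multifractality of Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ``analogous'' specific heat $C_q$ of $N$ price increments $x(t+T)-x(t)$ is observed to have a peak near $q=-1$ and, at short lags $T$, a shoulder. We derive both features rigorously. For every centered Gaussian vector of increments we give a formula for the partition function near $q=-1$, with an explicit error bound. It yields a first-order transition with the universal profile $s^{-2}-[2\sinh(s/2)]^{-2}$, in place of the ${\rm sech}^2$ profile proposed earlier. We compute the latent heat at all lags $T=N^{\theta}$, $0\le\theta<1$, for stochastic volatility models, fractional Brownian motion, symmetric L\'evy flights and the multifractal random walk. For stationary ergodic returns with regular conditional densities and fixed $T$, the profile holds with relative error $(\ln N)^{-2}$. The ${\rm sech}^2$ law describes the shoulder. For independent returns we find its position, its height and the lag at which it disappears.
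\end{abstract}

\maketitle

\section{Introduction}

This work determines the singularities of the ``analogous'' specific heat $C_q$ of a time series. Canessa \cite{Can00} computed this quantity for the S\&P500 index. He found a main peak near $q=-1$ that looks like a first-order transition, together with a shoulder on its right that fades as the lag grows. He fitted the peak by a ${\rm sech}^2$ curve obtained heuristically from a non-linear excess demand, and he attributed the shoulder to the 1987 crash.

We prove that, in wide classes of price models, the main peak is a true first-order transition located exactly at $q=-1$. Its shape is universal, differs from ${\rm sech}^2$, and requires neither a crash nor a non-linear demand. The model enters through one number, the latent heat, which is lowered by multifractal volatility. The shoulder is a second first-order transition, and this one does have the ${\rm sech}^2$ shape.

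The use of $C_q$ goes back to diffusion limited aggregation \cite{Lee88}. Since Ref.~\cite{Can00} the peak and the shoulder have been reproduced in market models \cite{Can01,Bar04}, and the area under $C_q$ has been proposed as an indicator of crises \cite{Fon13}. These studies are numerical. A review of the field is given in \cite{Jia19}.

Analytical work has dealt mostly with scaling exponents. For positive $q$ these are known for heavy-tailed mixing returns \cite{Gra15}, L\'evy flights \cite{Zam17} and the multifractal random walk \cite{Duv10}; see also \cite{Kwa23}. For cascade measures they are known at all orders \cite{Bac10}, and their linearization has been related to the random energy model \cite{Ang11}. Increments differ from measures in that they change sign, so their moments diverge for $q\le-1$ \cite{Muz93}. This is usually treated as an artifact to be removed \cite{Muz93,Gra14}. Its effect on the large deviation spectrum of Brownian-type processes was studied in \cite{Lev97,Rie03}.

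Two further results are close to ours. Independent, identically distributed increments form a random energy model with an exponential tail, whose freezing is discussed in \cite{Bou97}. The role of the entropy of the weights in independent sums with tail index one was found by Cs\"org\H{o} and Simons \cite{Cso06}, and Eq.~(\ref{eq:ind}) below is, at $q=-1$, the counterpart of their result.

Thus the special role of $q=-1$ is not new. What is new, to our knowledge, is a description of the whole critical window, valid for correlated increments, overlapping windows and multifractal volatility, together with the resulting profiles and latent heats. Convergence of exponents cannot give the profiles, since they live on intervals of $q$ of width $1/\ln N$.

\section{Multifractal Characterization of the Increments}

Let $\Delta_t=x(t+T)-x(t)$ for $t=1,\dots,N$. We call $t$ a window and put $L=\ln N$. The integer lag may depend on $N$, with $\ln T/L\to\theta\in[0,1)$. As in \cite{Can00}, the free energy $\tau$ is defined from the measure $\mu_t=|\Delta_t|/\sum_{t'}|\Delta_{t'}|$ by $\sum_t\mu_t^q=N^{-\tau(q)}$. With $Z(q)=\sum_t|\Delta_t|^q$ we have
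\begin{equation}\label{eq:def}
\tau(q)=\frac{q\ln Z(1)-\ln Z(q)}{L},\qquad
C_q=-\tau''(q)=\frac1L\frac{d^2\ln Z}{dq^2}.
\end{equation}
So $LC_q$ is the variance of $\ln|\Delta_t|$ under the Gibbs weights $|\Delta_t|^q/Z(q)$. The area of a peak of $C_q$ is its latent heat.

The main peak will be described by the derivative of a Langevin function,
\begin{equation}\label{eq:Lam}
\Lambda(s)=\frac{d^2}{ds^2}\ln\int_0^1e^{-su}du
=\frac1{s^2}-\frac1{4\sinh^2(s/2)}=\frac1{12}-\frac{s^2}{240}+\cdots .
\end{equation}
It is even and has unit integral. It decreases strictly for $s>0$, by Lazarevi\'c's inequality $\cosh y<(\sinh y/y)^3$.

All limits are for $N\to\infty$, in probability. The symbols $O_P$ and $o_P$ have their usual meaning, and ``w.h.p.'' means with probability tending to one. The letter $A$ denotes constants independent of $N$ and $t$. We shall use twice that a random entire function $F$ satisfies, by Cauchy's formula,
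\begin{equation}\label{eq:cauchy}
\E\sup_{|s|\le S}|F(s)|\le2\sup_{|s|=2S}\E|F(s)| .
\end{equation}

\section{Gaussian Model}

Many price models are Gaussian once the volatility is given. We therefore first let $(\Delta_t)$ be an arbitrary centered Gaussian vector, with standard deviations $v_t>0$ and correlations $\rho_{tt'}$. Define
\begin{equation}
W=\sum_t\frac1{v_t},\quad w_t=\frac1{Wv_t},\quad
\phi_{tt'}=\sqrt{1-\rho_{tt'}^2},\quad
\bar\rho=\sum_{t\ne t'}w_tw_{t'}|\rho_{tt'}| .
\end{equation}
The weights $w_t$ add up to one. The tendency of increments to be small together with $\Delta_t$ is measured by
\begin{equation}
G_t(j)=e^{j}\sum_{t'}w_{t'}\one\{\phi_{tt'}\le e^{-j}\},\qquad j=1,2,\dots
\end{equation}
Let $I_t$ be the first $j$ with $G_t(j)\ge L^{-2}$, and $J_t$ the first $j$ with $G_t(j)\ge L^{2}$. Since $G_t(j)\ge e^jw_t$,
\begin{equation}\label{eq:IJ}
1\le I_t\le J_t\le\ln(1/w_t)+2\ln L+1 .
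\end{equation}
Roughly, a window like $t$ can reach values as small as $v_te^{-I_t}$ within one sample, but not below $v_te^{-J_t}$.

\subsection{The General Case}

\noindent{\bf Theorem 1.} {\it Let $q=-1+s/L$ with $s$ complex, and put
\begin{equation}\label{eq:Phi}
\Phi(s)=\sum_tw_t^{1-s/L}\int_0^{I_t/L}e^{-su}du,\qquad
\varepsilon_N=\frac1{\sqrt L}+\sqrt{\bar\rho}+\sum_tw_t\frac{J_t-I_t}{L}.
\end{equation}
For each $S>0$ there is a constant $A$, depending only on $S$, such that for all $N\ge3$, all centered Gaussian vectors as above and all $0<\delta\le1$,}
\begin{equation}\label{eq:main}
\Pb\Big\{\sup_{|s|\le S}\Big|\sqrt{\frac\pi2}\,\frac{W^qZ(q)}{L}-\Phi(s)\Big|>\delta\Big\}\le\frac{A\varepsilon_N}{\delta}.
\end{equation}

\noindent{\it Proof.} We may take $N$ large, since the other values are covered by increasing $A$. Let $|s|\le2S$, $\xi_t=\Delta_t/v_t$, $u_t=-\ln|\xi_t|$ and $h_t(u)=(w_te^u)^{-s/L}$. Then
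\begin{equation}\label{eq:two}
W^qZ(q)=\sum_tw_te^{u_t}h_t(u_t),\qquad
L\Phi(s)=\sum_tw_t\int_0^{I_t}h_t(u)\,du .
\end{equation}
Let $\mathcal D=\{t:w_t\ge N^{-3}\}$. On this set $J_t\le4L$, by Eq.~(\ref{eq:IJ}).

{\it Step 1: very small increments do not occur.} Write $\xi_{t'}=\rho_{tt'}\xi_t+\phi_{tt'}\zeta_{tt'}$, where $\zeta_{tt'}$ is standard Gaussian, or zero if $\phi_{tt'}=0$. Put
\[
\Xi_j=\sum_tw_t\one\{|\xi_t|\le4\sqrt L\,e^{-j}\},\qquad\text{so that}\quad\E\,\Xi_j\le4\sqrt L\,e^{-j}.
\]
Let $\mathcal E$ be the event that $(NL)^{-1}\le|\xi_t|\le3\sqrt L$ and $|\zeta_{tt'}|\le3\sqrt L$ for all $t,t'$, and that $\Xi_j<L^2e^{-j}$ for all $j\le4L$. Gaussian tails, Markov's inequality and a union bound give $\Pb(\mathcal E^c)\le AL^{-1/2}$.

On $\mathcal E$ we have $-L\le u_t<J_t$ for every $t\in\mathcal D$. The lower bound is clear. If $|\xi_t|\le e^{-j}$ with $j=J_t$, then every $t'$ with $\phi_{tt'}\le e^{-j}$ is counted in $\Xi_j$. This gives $\Xi_j\ge e^{-j}G_t(j)\ge L^2e^{-j}$, which is excluded.

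The windows outside $\mathcal D$ contribute at most one to each sum in Eq.~(\ref{eq:two}). In the first sum each such term is at most $(LN^{-2})^{3/4}$ in modulus on $\mathcal E$. In the second it is at most $2w_t^{3/4}\ln(1/w_t)\le N^{-3/2}$, because $I_t\le2\ln(1/w_t)$.

By Eq.~(\ref{eq:cauchy}) and Markov's inequality it now suffices to show that the entire function
\[
Z^*(s)=\sum_{t\in\mathcal D}w_te^{u_t}h_t(u_t)\one\{-L\le u_t<J_t\}
\]
satisfies $\E|Z^*-\sqrt{2/\pi}\,L\Phi|\le AL\varepsilon_N$. In this sum $|h_t|\le e^{8S}$.

{\it Step 2: the mean.} For bounded $g$ of compact support,
\begin{equation}\label{eq:mean}
\E\,e^{u_t}g(u_t)=\sqrt{2/\pi}\int g(u)\exp(-e^{-2u}/2)\,du .
\end{equation}
Hence the terms of $Z^*$ with $u_t<1$ or $u_t\ge I_t$ have total expected modulus at most $A+A\sum_tw_t(J_t-I_t)$. The remaining terms add up to $\sum_{1\le j\le4L}\Sigma_j$, where
\[
\Sigma_j=\sum_{t\in\mathcal D,\;I_t>j}w_tF_t,\qquad
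F_t=e^{u_t}h_t(u_t)\one\{j\le u_t<j+1\}.
\]
Since $1-\exp(-e^{-2u}/2)$ is integrable on $u>0$, Eq.~(\ref{eq:mean}) gives $\sum_j\E\Sigma_j=\sqrt{2/\pi}\,L\Phi+O(1)$.

{\it Step 3: the variance.} We use the two-point estimate familiar from the theory of local times \cite{Gem80}, at one scale $j$ at a time. As a function of $\xi_t$, $F_t$ is bounded by $Ae^j$ and supported in $[-e^{-j},e^{-j}]$.

Suppose that $\phi_{tt'}>e^{-1}$. The bivariate normal density is smooth in $\rho$ in this range, so on $[-1,1]^2$ it differs from the product density by at most $A|\rho_{tt'}|$. Therefore $|{\rm Cov}(F_t,F_{t'})|\le A|\rho_{tt'}|$.

Suppose that $\phi_{tt'}\le e^{-1}$, which includes $t'=t$. The probability that both $|\xi_t|$ and $|\xi_{t'}|$ are at most $e^{-j}$ does not exceed $\min(e^{-j},e^{-2j}/\phi_{tt'})$. Therefore
\[
|{\rm Cov}(F_t,F_{t'})|\le\frac{A}{\max(\phi_{tt'},e^{-j})}
\le A\sum_{i=1}^je^i\one\{\phi_{tt'}\le e^{-i}\}.
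\]
The average of the right side with the weights $w_{t'}$ is $A\sum_{i\le j}G_t(i)$. This is at most $AjL^{-2}$, because $j<I_t$.

It follows that ${\rm Var}\,\Sigma_j\le A(\bar\rho+1/L)$. Adding the standard deviations of the at most $4L$ terms completes the proof. $\square$

\subsection{The Simple Case of Uncorrelated Increments}

If the $\Delta_t$ are uncorrelated, then $\bar\rho=0$ and $G_t(j)=e^jw_t$. Both $I_t$ and $J_t$ equal $\ln(1/w_t)+O(\ln L)$, so $\varepsilon_N\le AL^{-1/2}$. For real $q$ with $|q+1|\le S/L$, Theorem 1 becomes
\begin{equation}\label{eq:ind}
W^qZ(q)=\sqrt{\frac2\pi}\;\frac{\sum_tw_t^{-q}-1}{q+1}+O_P(\sqrt L).
\end{equation}
No condition on the volatilities is needed. The fraction is the Tsallis entropy of order $-q$ of the normalized inverse volatilities.

\subsection{Universal Profile}

Let now $(\Delta_t)$ be centered Gaussian conditionally on a random covariance matrix. We say that a property holds for {\it typical} $t$ if the total weight $\sum w_t$ of the windows violating it tends to zero. We write $X_t\preceq N^a$ if, for every $\epsilon>0$, $X_t\le N^{a+\epsilon}$ for typical $t$. We write $X_t\doteq N^a$ if in addition $1/X_t\preceq N^{-a}$.

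\medskip
\noindent{\bf Corollary.} {\it Suppose that, for some constants $d$ and $\ell>0$,
\begin{equation}\label{eq:U}
\bar\rho\to0,\qquad w_t\doteq N^{-d},\qquad e^{I_t}\doteq N^{\ell},\qquad e^{J_t}\doteq N^{\ell}.
\end{equation}
Then, uniformly for real $s$ in bounded sets,
\begin{equation}\label{eq:peak}
\frac1L\,C_{-1+s/L}\longrightarrow\ell^2\Lambda(\ell s).
\end{equation}
For each integer $k\ne0$, $Z$ has w.h.p.\ a complex zero at $q=-1+[2\pi ik/\ell+o_P(1)]/L$. If $\ell=d$, then also}
\begin{equation}\label{eq:frozen}
\ln Z(q)=-q\ln W+o_P(L)\qquad\text{for each }q\le-1 .
\end{equation}

The peak thus has height $\ell^2L/12$ and latent heat $\ell$.

\medskip
\noindent{\it Proof.} As in Step 1, the windows outside $\mathcal D$ contribute $o(1)$ to $\Phi$ and to $\varepsilon_N$. On $\mathcal D$ the numbers $\ln(1/w_t)$, $I_t$ and $J_t$ are at most $4L$. So Eq.~(\ref{eq:U}) gives $\varepsilon_N\to0$, and Theorem 1, applied conditionally, gives
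\[
\sqrt{\pi/2}\;W^qZ(q)/L\longrightarrow e^{ds}(1-e^{-\ell s})/s
\]
uniformly on compact sets of complex $s$. The derivatives converge too, and the limit is positive for real $s$. This proves Eq.~(\ref{eq:peak}). The zeros follow from Hurwitz's theorem.

Let $\ell=d$ and $g(q)=\ln[W^qZ(q)]$. For $q\le-1$ we have $Z(q)\le Z(-1)^{-q}$, so $g(q)\le o_P(L)$. The limit above is now $\int_0^\ell e^{su}du$. At $q'=-1-S/L$ this gives $g(q')=o_P(L)$ and $g'(q')\le L/S+o_P(L)$. By convexity $g(q)\ge-|q+1|L/S-o_P(L)$. Since $S$ is arbitrary, Eq.~(\ref{eq:frozen}) follows. $\square$

\medskip
On the other side of the peak, whatever the correlations,
\begin{equation}\label{eq:high}
\ln Z(q)=\ln\sum_tv_t^q+O_P(1)\qquad\text{for each }q>-1 .
\end{equation}
The upper bound is Markov's inequality, since $\E|\xi_t|^q<\infty$. For the lower bound, the windows with $|\xi_t|\notin[\delta,1/\delta]$ carry an expected fraction at most $2\delta$ of $\sum_tv_t^q$. The others therefore carry at least one half, with probability at least $1-4\delta$.

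\section{Price Models and Analogous Phase Transitions}

\subsection{Latent Heat at All Lags}

We consider four models. The last three have the form $x(t)=B(M(0,t])$, where $B$ is a Brownian motion and $M$ is an independent random measure on the line.

(a) {\it Fractional Brownian motion} with any Hurst index $0<H<1$.

(b) {\it Stochastic volatility}, $M(t-1,t]=\sigma_t^2$, with $\sup_t\E(\sigma_t^2+\sigma_t^{-2})<\infty$. Neither stationarity nor mixing is assumed.

(c) {\it Symmetric L\'evy flights} of index $0<\alpha<2$. Here $M$ is given by the increments of a stable subordinator of index $\alpha/2$.

(d) {\it The multifractal random walk} \cite{Bac01}. Here $M(dy)=e^{2\omega(y)-2\E\omega^2}dy$ is the multiplicative chaos of a Gaussian field with covariance $\lambda^2\ln_+(T_0/|y-y'|)$. We allow the whole non-degenerate range $0<\lambda^2<1/2$. The integral scale satisfies $T\le T_0\le N$ and $\ln T_0/L\to\chi$, and we put $\nu=\lambda^2(\chi-\theta)$.

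\medskip
\noindent{\bf Theorem 2.} {\it Each of these models satisfies Eq.~(\ref{eq:U}), and hence Eq.~(\ref{eq:peak}), with
\begin{equation}\label{eq:ell}
\ell=\begin{cases}
1&\text{in (a), in (b), and in (c) when }\theta\le\alpha,\\
(1-\theta)/(1-\alpha)&\text{in (c) when }\theta>\alpha,\\
1-\nu/2&\text{in (d).}
\end{cases}
\end{equation}
For the multifractal random walk, moreover,}
\begin{equation}\label{eq:tau}
\tau(q)\longrightarrow\begin{cases}
(2+\nu)\,q,&q\le-1,\\
q-1-\frac{\nu}{2}\,q(q-1),&-1\le q\le1 .
\end{cases}
\end{equation}

\noindent{\it Proof for (a).} Here $w_t=1/N$ and $\rho_{tt'}=\varrho(|t-t'|/T)$, where
\[
\varrho(y)=\tfrac12\big(|y+1|^{2H}+|y-1|^{2H}\big)-|y|^{2H}.
\]
This function is continuous, vanishes at infinity, has modulus below one for $y>0$, and satisfies $1-\varrho(y)\sim y^{2H}$ at zero. Since $T/N\to0$ we get $\bar\rho\to0$. Also $\phi_{tt'}\le e^{-j}$ forces $|t-t'|\le ATe^{-j/H}$. Thus $e^j/N\le G_t(j)\le(e^j+AT)/N$, and both $I_t$ and $J_t$ equal $L+O(\ln L)$. $\square$

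\medskip
The other cases need two preparations. Write $m(t,k)=M(t,t+k]^{1/2}$, so that $v_t=m(t,T)$. Given $M$, windows at distance $T$ or more are independent. For $0<k<T$, the part of $\Delta_{t\pm k}$ that lies outside window $t$ is independent of $\Delta_t$ and of the rest of $\Delta_{t\pm k}$. Hence
\[
\phi_{t,t+k}\ge m(t+T,k)/v_{t+k},\qquad\phi_{t,t-k}\ge m(t-k,k)/v_{t-k}.
\]
For any $0<\beta\le1$ it follows that
\begin{equation}\label{eq:R}
\sum_{0<|t'-t|<T}\frac{w_{t'}}{\phi_{tt'}^{\beta}}\le R_t\equiv
\frac1W\sum_{k=1}^{T-1}\bigg[\frac{v_{t+k}^{\beta-1}}{m(t+T,k)^{\beta}}+\frac{v_{t-k}^{\beta-1}}{m(t-k,k)^{\beta}}\bigg],
\end{equation}
and consequently
\begin{equation}\label{eq:GR}
G_t(j)\le e^jw_t+e^{(1-\beta)j}R_t,\qquad\bar\rho\le\sum_tw_t\min(1,R_t).
\end{equation}
In particular, suppose that $w_t\doteq N^{-d}$ with $d>0$, and that $R_t\preceq N^{-c}$ for $\beta=1$ and some $c>0$. Then Eqs.~(\ref{eq:IJ}) and (\ref{eq:GR}) give Eq.~(\ref{eq:U}) with $\ell=d$.

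The second preparation identifies the typical windows.

\medskip
\noindent{\bf Lemma.} {\it Let $(\Omega_t)$ be centered Gaussian, possibly zero, with common variance $V=(\nu+o(1))L$. Let its covariances be non-negative and obey $\sum_{t,t'}\exp(\E\Omega_t\Omega_{t'})\le AN^2$. Let $(Y_t,X_t)$ be non-negative variables, jointly independent of $\Omega$, with $\E(Y_t^{-2}+Y_t^p)\le A$ and $\max_t\E X_t^p\le N^{o(1)}$ for some $p>0$. Suppose that $v_t=b\,e^{\Omega_t}Y_tN^{o_P(1)}$ uniformly in $t$, with $b$ deterministic. Then}
\[
bW=N^{1+\nu/2+o_P(1)},\quad w_t\doteq N^{-1+\nu/2},\quad
e^{-\Omega_t}\doteq N^{\nu},\quad Y_t\doteq1,\quad X_t\preceq1 .
\]

\noindent{\it Proof.} For $|q|\le1$ the sum $\Gamma=\sum_te^{q\Omega_t}$ has mean $Ne^{q^2V/2}$ and $\E\Gamma^2\le A(\E\Gamma)^2$. By the Paley--Zygmund inequality it exceeds half its mean with probability bounded below. The Gaussian Poincar\'e inequality gives ${\rm Var}\ln\Gamma\le V$. These two facts and Markov's inequality imply $\ln\Gamma=\ln\E\Gamma+O_P(\sqrt L)$.

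Conditioning on $\Omega$ shows that the windows with $Y_t\notin[1/L,L]$ carry a fraction $o_P(1)$ of $\Gamma$. This gives the lower bound in
\begin{equation}\label{eq:vq}
\sum_tv_t^q=b^qN^{1+\nu q^2/2+o_P(1)} .
\end{equation}
The upper bound holds by Markov's inequality whenever $\E Y_t^q\le A$, and in particular for $q=-1$.

Fix $\epsilon>0$. Call $t$ bad if $|\Omega_t+V|>\epsilon L$, or if one of $X_t$, $Y_t$, $1/Y_t$ exceeds $N^\epsilon$. Then
\[
\E\big[e^{-\Omega_t}Y_t^{-1}\one\{t\text{ bad}\}\big]\le e^{V/2}N^{-c}
\]
for some $c>0$ and large $N$. For the first alternative this holds because the factor $e^{-\Omega_t}$ shifts the mean of $\Omega_t$ to $-V$. For the others it follows from independence and the Cauchy--Schwarz and Markov inequalities. Summing over $t$ and comparing with Eq.~(\ref{eq:vq}) at $q=-1$, we see that the bad windows have vanishing weight. The remaining claims follow. $\square$

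\medskip
\noindent{\it Proof for (b).} Take $\Omega=0$, $b=\sqrt T$, $Y_t=v_t/b$, $\beta=1$ and $X_t=bWR_t/T$. We have $\E m(t,k)^2\le Ak$ and, by Jensen's inequality, $\E m(t,k)^{-2}\le A/k$. Hence $\E X_t\le AT^{-1/2}\sum_{k<T}k^{-1/2}\le A$. The Lemma gives $w_t\doteq1/N$ and $R_t\preceq N^{\theta-1}$, as required. $\square$

\medskip
\noindent{\it Proof for (c).} The variable $m(t,k)/k^{1/\alpha}$ has a fixed law, with finite moments of all real orders below $\alpha$. Take $\Omega=0$, $b=T^{1/\alpha}$, $\beta=\min(\alpha,1)$, and $Y_t,X_t$ as in (b). H\"older's inequality gives
\[
\E X_t\le\frac AT\sum_{k<T}(T/k)^{\beta/\alpha}\le AL .
\]
Again $w_t\doteq1/N$ and $R_t\preceq N^{\theta-1}$. By Eq.~(\ref{eq:GR}), $\bar\rho\to0$ and $e^{-I_t}\preceq N^{-\ell}$, with $\ell$ as in Eq.~(\ref{eq:ell}). If $\ell=1$, Eq.~(\ref{eq:IJ}) finishes the proof.

If $\theta>\alpha$, fix $u\in(\ell,1)$. Then $1-u<\theta-\alpha u$, and we choose $a$ strictly between these two numbers. Put $j=\lceil uL\rceil$ and $k_0=\lceil N^a\rceil$. For $1\le k\le k_0$, the conditional standard deviation of $\Delta_{t+k}-\Delta_t$ is at most $m(t,k_0)+m(t+T,k_0)$. Apply the Lemma with $X_t$ equal to this sum divided by $k_0^{1/\alpha}$. It shows that the sum is at most $e^{-j}v_t$ for typical $t$, because $(a-\theta)/\alpha<-u$.

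Thus $\phi_{t,t+k}\le e^{-j}$ and $v_{t+k}\le2v_t$ for all these $k$. Typical $t$ also satisfy $t\le N-k_0$, since $w_t\doteq1/N$. Hence $G_t(j)\ge e^jk_0w_t/2\ge L^2$, because $u+a>1$. So $J_t\le j$ for typical $t$, and we let $u$ decrease to $\ell$. $\square$

\medskip
\noindent{\it Proof for (d).} We split the covariance into two positive definite parts, as in the cone construction of \cite{Bac01}. With $K_r(y)=(1-|y|/r)_+$,
\begin{equation}\label{eq:split}
\ln_+\frac{T_0}{|y|}=\int_0^TK_r(y)\frac{dr}r+\Big[\int_T^{T_0}K_r(y)\frac{dr}r+K_{T_0}(y)\Big].
\end{equation}
Accordingly $M(dy)=e^{2\Omega(y)-2V}M'(dy)$. The continuous field $\Omega$ comes from the bracket and has variance $V=\lambda^2[1+\ln(T_0/T)]$. The chaos $M'$ is independent of $\Omega$. The rescaled measure $M_0=M'(T\,\cdot)/T$ has a stationary, reflection invariant law that does not depend on $N$.

We use one result on multiplicative chaos: for $\lambda^2<1/2$, the mass $M_0(0,1]$ has mean one and finite moments of all negative orders \cite{Kah85}.

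The covariance of $\Omega$ at integer distance $y<N$ lies between zero and $\lambda^2\ln[eN/\max(y,1)]$. Since $\lambda^2<1$, the sequence $\Omega_t=\Omega(t)$ meets the conditions of the Lemma. Furthermore $\E[\Omega(y)-\Omega(y')]^2\le2\lambda^2|y-y'|/T$. By the Dudley and Borell inequalities \cite{Adl07}, the oscillation of $\Omega$ on $[t-2T,t+2T]$ has Gaussian tails, uniformly in $N$. Its maximum over $t\le N$ is therefore $O_P(\sqrt L)$.

We can thus take $b=\sqrt Te^{-V}$ and $Y_t^2=M'(t,t+T]/T$. For $\beta=1$, Eq.~(\ref{eq:R}) gives
\[
R_t\le N^{o_P(1)}\,\frac{Te^{-\Omega_t}}{bW}\,X_t ,
\]
where $X_t$ depends only on $M'$. Bounding the two sums over $k$ by integrals, we may take $X_t$ to be a sum of two variables, each distributed as
\[
U=\int_0^1M_0(0,y]^{-1/2}dy\le\sum_{n\ge1}2^{-n}M_0(0,2^{-n}]^{-1/2}.
\]

To bound a moment of $U$, split the covariance of $M_0$ at $r=y\le1$ in the same way. The fine part gives $(0,y]$ a mass distributed as $yM_0(0,1]$. The coarse field has variance $\lambda^2\ln(1/y)$, and its oscillation on $(0,y]$ has uniformly Gaussian tails. Independence and the Cauchy--Schwarz inequality give
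\[
\E M_0(0,y]^{-p/2}\le A\,y^{-p(1/2+\lambda^2+p\lambda^2)} .
\]
Choose $p\in(0,1]$ with $1/2+\lambda^2+p\lambda^2<1$. Subadditivity of the $p$-th power then gives $\E U^p<\infty$.

The Lemma now yields $w_t\doteq N^{-1+\nu/2}$ and $R_t\preceq N^{\theta-1+\nu/2}$. The last exponent is negative, so Eq.~(\ref{eq:U}) holds with $\ell=d=1-\nu/2$. Since $\E Y_t^2=1$, Eq.~(\ref{eq:vq}) holds for all $|q|\le1$. Inserting it in Eqs.~(\ref{eq:frozen}), (\ref{eq:high}) and (\ref{eq:def}) gives Eq.~(\ref{eq:tau}). $\square$

\subsection{General Stationary Returns}

At a fixed lag the Gaussian assumption can be dropped, and the error can be made much smaller. Let $r_t=x(t)-x(t-1)$.

\medskip
\noindent{\bf Theorem 3.} {\it Let $T$ be fixed and let $(r_t)$ be stationary and ergodic. Suppose that $r_t$, given its past, has a density $f_t$ whose supremum and Lipschitz constant have finite means. Suppose also that the density of $\Delta_t$ is positive at zero. Then there is a random $L'=L+O_P(1)$ such that, for every $S>0$ and uniformly in $|q+1|\le S/L$,
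\begin{equation}\label{eq:sharp}
C_q=\frac{L'^2}{L}\,\Lambda\big(L'(q+1)\big)+O_P(1/L).
\end{equation}
The maximum of $C_q$ in this interval lies at $q=-1+O_P(L^{-3})$.}

\medskip
No mixing rate and no moment of $r_t$ is required. The theorem covers, for example, stationary GARCH returns with Gaussian or Student innovations, with or without drift and leverage.

\medskip
\noindent{\it Proof.} Given the returns before time $t+T$, the increment $\Delta_t$ has the density $p_t(y)=f_{t+T}(y-r_{t+1}-\dots-r_{t+T-1})$. Put $Q=2\sum_tp_t(0)$. By the ergodic theorem $Q/N$ tends to a positive constant.

Let $q=-1+\eta$ with $\eta$ complex and $|\eta|\le1/4$. For an interval $\mathcal I\subset[1/N,1]$,
\begin{equation}\label{eq:mart}
\E\Big|\sum_{|\Delta_t|\in\mathcal I}|\Delta_t|^q-Q\int_{\mathcal I}y^qdy\Big|
\le AN\int_{\mathcal I}y^{{\rm Re}\,\eta}dy+A\Big(N\int_{\mathcal I}y^{2{\rm Re}\,\eta-2}dy\Big)^{1/2}.
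\end{equation}
The last term bounds the martingale obtained by subtracting from each summand its conditional mean. The first term on the right bounds the effect of replacing $p_t(\pm y)$ by $p_t(0)$ in those means.

For $\mathcal I=(N^{-1/2},1]$ the right side of Eq.~(\ref{eq:mart}) is at most $AN$. For $\mathcal I=(N^{-1},N^{-1/2}]$ it is at most $AN^{1-{\rm Re}\,\eta}$, since there $(Ny)^{{\rm Re}\,\eta}\le(Ny)^{1/4}$. The windows with $|\Delta_t|>1$ contribute at most $N$ to $|Z|$.

Finally $\Pb\{|\Delta_t|\le y\}\le Ay$. So only $O_P(1)$ windows have $|\Delta_t|\le1/N$, and $\max_t1/|N\Delta_t|=O_P(1)$. These windows contribute $N^{1-\eta}O_P(1)$, uniformly in $\eta$. Collecting the four parts and using Eq.~(\ref{eq:cauchy}), we obtain
\begin{equation}
Z(-1+\eta)/Q=\int_0^Le^{-\eta u}du+g_0(\eta)+e^{-\eta L}g_1(\eta).
\end{equation}
Here $g_0$ and $g_1$ are analytic, real on the real axis, and uniformly $O_P(1)$ on $|\eta|\le1/8$.

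For $\eta=s/L$ we have $g_i(\eta)=g_i(0)+O_P(1/L)$. The two corrections can then be absorbed in the limits of integration:
\[
\frac{Z(-1+s/L)}{QL}=\int_{-g_0(0)/L}^{1+g_1(0)/L}e^{-su}du+O_P(L^{-2}),
\]
uniformly on compact sets of complex $s$. The integral stays away from zero in a neighborhood of $[-S,S]$. So the logarithms of the left side and of the integral differ by $O_P(L^{-2})$ there, and the same holds for each derivative on $[-S,S]$.

Two derivatives give Eq.~(\ref{eq:sharp}), with $L'=L+g_0(0)+g_1(0)$. A maximizer $s$ tends to zero, the unique maximum of $\Lambda$. The third derivative then gives $\Lambda'(sL'/L)=O_P(L^{-2})$. Since $\Lambda''(0)\ne0$, we get $s=O_P(L^{-2})$. $\square$

\subsection{The Shoulder}

Let the returns be independent and identically distributed, with mean zero and a continuous law satisfying $\Pb\{|r_t|>y\}\le Ay^{-\alpha}$ for some $\alpha>2$. We treat two sources of large fluctuations.

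(i) {\it A crash.} The amount $N^\kappa$, with $\kappa>1/\alpha$, is subtracted from the return of a given day $t_0$, where $T<t_0\le N$.

(ii) {\it Heavy tails alone.} There is no crash, $y^\alpha\Pb\{|r_t|>y\}$ has a positive limit, and $\theta>0$. Here we put $\kappa=1/\alpha$.

\medskip
\noindent{\bf Theorem 4.} {\it Let $\gamma=\kappa-\theta/2$. If $\gamma>0$, there is a random $\hat q$ tending to $q_c=(1-\theta)/\gamma$ such that, uniformly for $s$ in bounded sets,
\begin{equation}\label{eq:shoulder}
\frac1L\,C_{\hat q+s/L}\longrightarrow\frac{\gamma^2}4\,{\rm sech}^2\frac{\gamma s}2 .
\end{equation}
If $\gamma<0$, then $C_q=O_P(1/L)$ uniformly on compact subsets of $q>0$.}

\medskip
In case (ii), $q_c$ agrees with the corner of the exponent found in \cite{Gra15} for disjoint blocks. The addition here is the profile.

\medskip
\noindent{\it Proof.} Write $z_t=|\Delta_t|/\sqrt T=N^{a_t}$, so that $C_q/L$ is the Gibbs variance of $a_t$. For $y\ge\sqrt T$, let $z_t(y)$ be the value of $z_t$ when the crash and all returns of modulus above $y$ are deleted. A truncated return has mean at most $\E r_1^2/y$ in modulus. Rosenthal's inequality \cite{Ros70} therefore gives
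\begin{equation}\label{eq:ros}
\E z_t(y)^p\le A\quad(0<p<\alpha),\qquad
\E z_t(y)^p\le A\big(1+T^{1-p/2}y^{p-\alpha}\big)\quad(p>\alpha).
\end{equation}
Without the crash, the laws of $\ln z_t$ form a tight family, by continuity and the central limit theorem. The crash affects only $T=o(N)$ windows. By Markov's inequality, the median of the $N$ numbers $|\ln z_t|$ is thus $O_P(1)$.

Let $\gamma<0$. Then w.h.p.\ $z_t\le z_t(\sqrt T)+1$ for all $t$, so Eq.~(\ref{eq:ros}) gives $\sum_tz_t^p=O_P(N)$ for every $p>0$. For $q$ in a compact subset of $(0,p)$ we have $z^q\ln^2z\le A(1+z^p)$. Together with the bound on the median, this gives $LC_q\le\sum_tz_t^q\ln^2z_t/\sum_tz_t^q=O_P(1)$.

Let $\gamma>0$ and fix a small $\epsilon>0$. We establish three facts, each holding w.h.p.

{\it First, all $a_t\le\gamma+\epsilon$.} Apart from the crash, no return exceeds $y=N^{\kappa+\epsilon/2}$ in modulus. Use Eq.~(\ref{eq:ros}) with $p>\max(\alpha,2/\epsilon)$ and a union bound. The crash adds only $N^{\gamma+o(1)}$ to $z_t$.

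{\it Second, at least $T$ windows have $a_t\ge\gamma-\epsilon$.} In case (i), Kolmogorov's maximal inequality bounds the ordinary returns' sum by $O_P(\sqrt T)$ in all the windows containing $t_0$. In case (ii), some day $i\in(T,N]$ has $|r_i|>N^\kappa/L$, and the expected number of such days is $O(L^\alpha)$. Given such a day, consider the event that the other returns in some window containing $i$ add up to more than $N^\kappa/(2L)$ in modulus. By the same inequality it has probability at most $N^{-2\gamma+o(1)}$.

{\it Third, the windows with $\epsilon<a_t<\gamma-\epsilon$ contribute at most $N^{1-c}$ to $\sum_tz_t^{q_c}$, for some $c>0$.} Take $y=N^{\kappa-\epsilon}$ and put
\[
D=1-\alpha\kappa-(q_c-\alpha)\epsilon .
\]
Then $D<0$: in case (i) because $\epsilon$ is small, and in case (ii) because $q_c>\alpha$. At most $T(1+LNy^{-\alpha})$ windows contain the crash or a return of modulus above $y$. Those among them with $a_t<\gamma-\epsilon$ contribute at most
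\[
T(1+LNy^{-\alpha})N^{q_c(\gamma-\epsilon)}=N^{1-q_c\epsilon+o(1)}+N^{1+D+o(1)} .
\]
In all other windows $z_t=z_t(y)$. Since $T^{1-q_c/2}y^{q_c-\alpha}=N^{D+o(1)}$, Eq.~(\ref{eq:ros}) gives $\sum_tz_t(y)^p\le LN$ for some $p>q_c$. Those with $a_t>\epsilon$ therefore contribute at most $LN^{1-(p-q_c)\epsilon}$. This proves the third fact. With the first fact, the same two bounds also give $\sum_tz_t^{q_c}\le N^{1+2q_c\epsilon}$.

Now let $Z_0(q)$ and $Z_1(q)$ be the sums of $z_t^q$ over $a_t\le\gamma/2$ and over $a_t>\gamma/2$. Let $\delta_N\to0$. Uniformly in $|q-q_c|\le\delta_N$, both sums equal $N^{1+o_P(1)}$. The lower bounds come from the median and from the second fact, and the upper bound was just proved. For large $N$, the windows with $a_t<-\epsilon$ contribute at most $AN^{1-q\epsilon}$ to $\sum_t(1+a_t^2)z_t^q$.

As $\epsilon$ is arbitrary, the Gibbs means of $a_t$ within the two classes tend to $0$ and $\gamma$, and the Gibbs variances within them tend to zero. Hence $\psi=\ln(Z_1/Z_0)$ satisfies $\psi(q_c)=o_P(L)$ and $\psi'=[\gamma+o_P(1)]L$ on this interval. If $\delta_N$ decreases slowly enough, $\psi$ has w.h.p.\ a zero $\hat q=q_c+o_P(\delta_N)$. At $q=\hat q+s/L$ the weights of the two classes have ratio $e^{\gamma s}+o_P(1)$. The variance of $a_t$ thus tends to $\gamma^2e^{\gamma s}/(1+e^{\gamma s})^2$, which is Eq.~(\ref{eq:shoulder}). $\square$

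\section{Discussion}

The two profiles reflect two kinds of coexistence. At the shoulder there are two phases, the ordinary windows and those containing the largest moves. This gives the usual two-state rounding of a first-order transition \cite{Bor90}. At $q=-1$, each decade of small increments contributes equally to $Z$, down to the smallest size that the sample can reach. A continuum of phases then coexists, and the wings of the peak decay as $s^{-2}$. No choice of height and width makes the ${\rm sech}^2$ curve of \cite{Can00} agree with this limit. The second difference of unit step, also quoted in \cite{Can00}, averages $C_q$ over a width of order one and cannot resolve either profile.

The position of the main peak says nothing about crashes, since Brownian motion already produces it. Its height does carry information. For the multifractal random walk with $T_0=N$,
\begin{equation}
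\frac{12\,C_{-1}}{\ln N}\longrightarrow\Big[1-\frac{\lambda^2}{2}(1-\theta)\Big]^2 .
\end{equation}
So the height is a consistent estimator of the intermittency $\lambda^2$, and it grows with the lag. In models (a) and (b) the limit is one, even with long memory. In model (c) it is also one unless $\theta>\alpha$, which cannot happen for $\alpha\ge1$. By contrast, L\'evy flights do mimic multifractality at positive $q$ \cite{Zam17}. The exceptional case $\theta>\alpha$ shows that the correlations in the definition of $I_t$ cannot be omitted.

Theorem 4 accounts for the observed dependence of the shoulder on the lag. Its area $\gamma=\kappa-\theta/2$ decreases with $T$, and for $\kappa<1/2$ its position moves to the right. It disappears at $T=N^{2\kappa+o(1)}$, the square of the largest return. Case (ii) shows that heavy tails alone give the same shoulder as an added crash. This should be kept in mind when the area under $C_q$ is used as a warning signal \cite{Fon13}.

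Some hypotheses cannot be removed. Prices on a coarse grid have increments equal to zero, for which negative orders are undefined. A drift is harmless at fixed lag, by Theorem 3, but not at large lags. Indeed, for $x(t)=t+B(t)$ and $T/L\to\infty$, all increments equal $T[1+o_P(1)]$ and there is no peak. We have not treated leverage at growing lags, nor the case $\theta=1$. Our statements are asymptotic in $\ln N$, and we have made no new fit to market data.

\section{Concluding Remarks}

The peak and the shoulder of the analogous specific heat are two distinct first-order transitions. The peak lies at $q=-1$ and has the profile $\Lambda$, with a latent heat fixed by the variances and correlations of the increments through Theorem 1. This extends the free energy of the multifractal random walk to all negative orders, for overlapping windows and every admissible intermittency. The shoulder has the profile ${\rm sech}^2$ and a sharp lag threshold.

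For stationary returns at a fixed lag, Eq.~(\ref{eq:sharp}) has a single adjustable number $L'$ and a relative error of order $(\ln N)^{-2}$. It is the form best suited to a comparison with records of moderate length.

\begin{thebibliography}{99}
\bibitem{Can00} E. Canessa, J. Phys. A {\bf 33}, 3637 (2000); cond-mat/0004170.
\bibitem{Lee88} J. Lee and H.E. Stanley, Phys. Rev. Lett. {\bf 61}, 2945 (1988).
\bibitem{Can01} E. Canessa, Eur. Phys. J. B {\bf 22}, 123 (2001).
\bibitem{Bar04} M. Bartolozzi and A.W. Thomas, Phys. Rev. E {\bf 69}, 046112 (2004).
\bibitem{Fon13} E.L. da Fonseca, F.F. Ferreira, P. Muruganandam and H.A. Cerdeira, Physica A {\bf 392}, 1386 (2013); arXiv:1204.3136.
\bibitem{Jia19} Z.-Q. Jiang, W.-J. Xie, W.-X. Zhou and D. Sornette, Rep. Prog. Phys. {\bf 82}, 125901 (2019).
\bibitem{Gra15} D. Grahovac, M. Jia, N.N. Leonenko and E. Taufer, Statistics {\bf 49}, 1221 (2015); arXiv:1310.0333.
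\bibitem{Zam17} M. Zamparo, Nonlinearity {\bf 30}, 2592 (2017); arXiv:1511.04312.
\bibitem{Duv10} L. Duvernet, Stoch. Anal. Appl. {\bf 28}, 763 (2010); arXiv:0905.3405.
\bibitem{Kwa23} J. Kwapie\'n, P. Blasiak, S. Dro\.zd\.z and P. O\'swi\c{e}cimka, Phys. Rev. E {\bf 107}, 034139 (2023).
\bibitem{Bac10} E. Bacry, A. Gloter, M. Hoffmann and J.-F. Muzy, Ann. Appl. Probab. {\bf 20}, 1729 (2010).
\bibitem{Ang11} F. Angeletti, M. M\'ezard, E. Bertin and P. Abry, Physica D {\bf 240}, 1245 (2011).
\bibitem{Muz93} J.-F. Muzy, E. Bacry and A. Arn\'eodo, Phys. Rev. E {\bf 47}, 875 (1993).
\bibitem{Gra14} D. Grahovac and N.N. Leonenko, arXiv:1406.2920.
\bibitem{Lev97} J. L\'evy V\'ehel and R. Riedi, in {\it Fractals in Engineering} (Springer, London, 1997), p.~185.
\bibitem{Rie03} R. Riedi, in {\it Theory and Applications of Long-Range Dependence} (Birkh\"auser, Boston, 2003), p.~625.
\bibitem{Bou97} J.-P. Bouchaud and M. M\'ezard, J. Phys. A {\bf 30}, 7997 (1997).
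\bibitem{Cso06} S. Cs\"org\H{o} and G. Simons, Period. Math. Hungar. {\bf 50}, 99 (2005); Bernoulli {\bf 12}, 971 (2006).
\bibitem{Gem80} D. Geman and J. Horowitz, Ann. Probab. {\bf 8}, 1 (1980).
\bibitem{Bac01} E. Bacry, J. Delour and J.-F. Muzy, Phys. Rev. E {\bf 64}, 026103 (2001); E. Bacry and J.-F. Muzy, Commun. Math. Phys. {\bf 236}, 449 (2003).
\bibitem{Kah85} J.-P. Kahane, Ann. Sci. Math. Qu\'ebec {\bf 9}, 105 (1985); R. Robert and V. Vargas, Ann. Probab. {\bf 38}, 605 (2010); R. Rhodes and V. Vargas, Probab. Surv. {\bf 11}, 315 (2014).
\bibitem{Adl07} R.J. Adler and J.E. Taylor, {\it Random Fields and Geometry} (Springer, New York, 2007).
\bibitem{Ros70} H.P. Rosenthal, Israel J. Math. {\bf 8}, 273 (1970).
\bibitem{Bor90} C. Borgs and R. Koteck\'y, J. Stat. Phys. {\bf 61}, 79 (1990).
\end{thebibliography}

\end{document}
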